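\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\begin{center}
{\Large\bf K\"ahler-Independent Neutrino Mixing Relations\\[2mm] from the $T_{13}$ Flavor Symmetry}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct a supersymmetric lepton model with flavor group $T_{13}\times Z_{13}\times Z_{28}$ that imposes six relations on the nine neutrino mass and mixing parameters. The relations survive a general K\"ahler potential, all higher dimensional superpotential operators and supersymmetric renormalization group running, up to terms of order $\varepsilon^{13}\sim10^{-6}$. Here $\varepsilon\simeq1/3$ is fixed by the hierarchy $m_e:m_\mu:m_\tau\sim\varepsilon^9:\varepsilon^3:\varepsilon$, which a single flavon generates. We show that no model can have more than six relations that are independent of the K\"ahler potential. The vacuum is isolated and persists to all orders. With $\theta_{13}$ and the two mass splittings as input, we obtain $\sin^2\theta_{12}=0.304\pm0.005$, $\sin^2\theta_{23}=0.512\pm0.013$, $\delta=\pi$, $m_1=0$ and $|m_{ee}|=3.7$ meV, in agreement with the global fits that include the 2026 JUNO data.
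\end{abstract}

\section{Introduction}

After the second data release of JUNO \cite{JUNO}, the oscillation parameters for normal ordering are \cite{NuFit}\footnote{Unless stated otherwise we use the variant ``with ATM-IC23'' of Ref.~\cite{NuFit}.}
\begin{gather}
\sin^2\theta_{12}=0.3039^{+0.0054}_{-0.0055},\quad
\sin^2\theta_{23}=0.480^{+0.076}_{-0.015},\quad
\sin^2\theta_{13}=0.02240^{+0.00052}_{-0.00057},\nonumber\\
\delta=(207^{+24}_{-38})^\circ,\quad
\frac{\Delta m^2_{21}}{10^{-5}\,{\rm eV}^2}=7.451^{+0.071}_{-0.069},\quad
\frac{\Delta m^2_{31}}{10^{-3}\,{\rm eV}^2}=2.514\pm0.015 .\label{data}
\end{gather}
Four of them are known at the percent level. A flavor model can be tested against these numbers only if its own uncertainty is smaller still.

Ding \cite{Ding} built a supersymmetric $T_{13}\times Z_4\times Z_2$ model in which a dynamical vacuum alignment gives tri-bimaximal mixing at leading order (LO) and accounts for the charged lepton hierarchy. Its angles receive unknown corrections of order $\lambda_c^2\simeq0.05$, where $\lambda_c$ is the Cabibbo angle. This is too little to produce the observed $\theta_{13}$, and much more than the present error on $\theta_{12}$. The same group was studied in Refs.~\cite{HZ,Vien}, and it underlies an $SU(5)$ texture in which the charged leptons generate $\theta_{13}$ \cite{Perez}. Among models based on other groups, some of the most predictive are the littlest see-saw \cite{LS} and its modular variants \cite{modLS}, with two or three real parameters in the neutrino mass matrix. The original littlest see-saw has $|U_{e1}|^2=2/3$, hence $\sin^2\theta_{12}=0.318$, which is now $2.6\sigma$ too high.

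Predictions of this kind assume canonical kinetic terms. The K\"ahler potential, however, contains flavon dependent terms which no conventional symmetry forbids \cite{AKM,CFRS}. Even when they are flavor diagonal, they change the neutrino mass matrix as
\begin{equation}\label{rescale}
m_\nu\to Dm_\nu D ,
\end{equation}
with $D$ positive and diagonal. Renormalization group (RG) running acts in the same way \cite{EL}. In the littlest see-saw, for instance, $D={\rm diag}(d,1,1)$ gives $|U_{e1}|^2=2/(2+d^2)$, so that $d=1.01$ already moves $\sin^2\theta_{12}$ by almost its experimental error. The invariants of Eq.~(\ref{rescale}) are well known \cite{CK}, and some textures constrain nothing else. Two texture zeros \cite{FGM} give four such real relations. Scaling \cite{MR} also gives four, but requires $\theta_{13}=0$. Three zeros would give six and are excluded \cite{FGM}. The three-parameter model of Ref.~\cite{GL} is RG stable because of its Higgs sector, but its relations are not invariant under Eq.~(\ref{rescale}).

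In this work we present a $T_{13}$ model with six invariant relations, and we show that six is the maximum. We know of no earlier viable model that reaches this bound. In comparison with Ref.~\cite{Ding}, the model agrees with all of Eq.~(\ref{data}) at LO, its vacuum has no flat direction, and the corrections drop from $5\times10^{-2}$ to about $10^{-6}$, now including the K\"ahler potential and the running.

Section 2 collects the group theory we need. Section 3 defines the model and derives its LO mass matrices, and section 4 solves the vacuum alignment. Section 5 bounds the corrections and proves that the number of relations is maximal. We compare with the data in section 6 and conclude in section 7. The allowed operators are enumerated in Appendix A, and the vacuum is extended to all orders in Appendix B.

\section{The discrete group $T_{13}$}

The group $T_{13}\cong Z_{13}\rtimes Z_3$ has the presentation $S^{13}=T^3=1$, $ST=TS^3$. We work in the basis of Ref.~\cite{Ding}. On every triplet $T$ permutes the components cyclically, while $S$ multiplies the $i$-th component by $\rho^{s_i}$, with $\rho=e^{2\pi i/13}$. Besides the trivial singlet $\mathbf{1_1}$ we use three triplets, with $S$ charges
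\begin{equation}
\mathbf{3_1}:\ s=(1,3,9),\qquad \mathbf{\bar3_1}:\ s=-(1,3,9),\qquad \mathbf{3_2}:\ s=(2,6,5).
\end{equation}
The invariants are spanned by the cyclic sums of monomials with total $S$ charge $0$ mod 13. Triplet indices are understood mod 3.

Modulo 13, the sums of two and of three numbers from $\{1,3,9\}$ are
\begin{equation}
(2,6,5;\ 4,12,10)\qquad{\rm and}\qquad(3,9,1;\ 5,2,6,\ 11,7,8,\ 0),
\end{equation}
where the entries before the semicolon are the sums of equal terms. Neither list has a repetition. It follows that for $\alpha\sim\mathbf{3_1}$, $\alpha'\sim\mathbf{3_2}$ and $\beta,\beta',\beta''\sim\mathbf{\bar3_1}$, each of the products $\alpha\beta$, $\alpha'\beta\beta'$ and $\alpha\beta\beta'\beta''$ contains exactly one invariant,
\begin{equation}\label{CG}
\sum_i\alpha_i\beta_i,\qquad \sum_i\alpha'_i\beta_i\beta'_i,\qquad \sum_i\alpha_{i+1}\beta_i\beta'_i\beta''_i ,
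\end{equation}
and that $\beta\beta'$ contains none. These contractions never multiply different components of the $\mathbf{\bar3_1}$ fields, which is the property of $T_{13}$ on which the model rests.

\section{The structure of the model}

The fields and their charges are given in Table~\ref{tab}. The lepton doublets form a triplet, and there are two right-handed neutrinos. The flavon $\chi$ gives mass to the charged leptons. Of the five flavons $\Phi_\nu=\{\phi,\psi,\xi,\eta,\sigma\}$, the first two couple to the neutrinos and the other three serve to align them.

\begin{table}[t]
\centering\small\setlength{\tabcolsep}{2.6pt}
\begin{tabular}{|c|ccccccc|cccccc|cccccc|}\hline
 &$\ell$&$e^c$&$\mu^c$&$\tau^c$&$\nu^c_1$&$\nu^c_2$&$h_{u,d}$&$\chi$&$\phi$&$\psi$&$\xi$&$\eta$&$\sigma$&$\chi^0$&$\psi^0$&$\xi^0$&$\eta^0$&$\sigma^0$&$\phi^0$\\\hline
$T_{13}$&$\mathbf{3_1}$&$\mathbf{1_1}$&$\mathbf{1_1}$&$\mathbf{1_1}$&$\mathbf{1_1}$&$\mathbf{1_1}$&$\mathbf{1_1}$&$\mathbf{\bar3_1}$&$\mathbf{\bar3_1}$&$\mathbf{\bar3_1}$&$\mathbf{\bar3_1}$&$\mathbf{\bar3_1}$&$\mathbf{\bar3_1}$&$\mathbf{3_1}$&$\mathbf{3_1}$&$\mathbf{3_2}$&$\mathbf{3_2}$&$\mathbf{3_2}$&$\mathbf{3_2}$\\
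$Z_{13}$&0&$-9$&$-3$&$-1$&0&0&0&1&0&0&0&0&0&$-1$&0&0&0&0&0\\
$Z_{28}$&$-2$&2&2&2&1&$-1$&0&0&1&3&5&9&15&0&$-3$&$-6$&$-10$&$-18$&$-2$\\
$U(1)_R$&1&1&1&1&1&1&0&0&0&0&0&0&0&2&2&2&2&2&2\\\hline
\end{tabular}
\caption{\label{tab}Matter and Higgs fields, flavons and driving fields. The $Z_N$ charges are additive.}
\end{table}

Every operator allowed by the symmetry is included with a generic complex coefficient, and no CP symmetry is imposed. There are two scales. Non-renormalizable operators are suppressed by the cutoff $\Lambda$, and the three mass parameters $M_N$, $M_\chi$ and $M_\psi$ of the flavor sector are of a common order $M\ll\Lambda$. The non-renormalization theorem \cite{GSR} keeps this hierarchy stable. We define
\begin{equation}
\varepsilon=(M/\Lambda)^{1/13}.
\end{equation}
Section 4 shows that the flavons have the vacuum expectation values (VEVs)
\begin{equation}\label{vev}
\langle\chi\rangle=\begin{pmatrix}v_\chi\\0\\0\end{pmatrix},\qquad
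\langle\phi\rangle=\begin{pmatrix}v_1\\v_2\\v_3\end{pmatrix},\qquad
\langle\psi\rangle=c\begin{pmatrix}\zeta^{n_1}v_1\\ \zeta^{n_2}v_2\\ \zeta^{n_3}v_3\end{pmatrix},\qquad \zeta=e^{2\pi i/14},
\end{equation}
with magnitudes
\begin{equation}\label{size}
v_\chi/\Lambda\sim\varepsilon,\qquad \langle\Phi_\nu\rangle^2/\Lambda^2\sim\varepsilon^{13}.
\end{equation}
The numbers $c$ and $v_i$ depend on the couplings, whereas the integers $n_i$ label discrete vacua. We take
\begin{equation}\label{n}
(n_1,n_2,n_3)=(0,3,-3).
\end{equation}
The other choices are examined in section 6.

\subsection{Charged leptons}

Because of $Z_{13}$, the fields $\tau^c$, $\mu^c$ and $e^c$ need one, three and nine powers of $\chi$:
\begin{equation}
w_\ell=\sum_i\Big[\frac{y_\tau}{\Lambda}\tau^c\ell_i\chi_i+\frac{y_\mu}{\Lambda^3}\mu^c\ell_{i+1}\chi_i^3+\frac{y_e}{\Lambda^9}e^c\ell_{i+2}\chi_i^9\Big]h_d+\dots
\end{equation}
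The other contractions of $e^c\ell\chi^9$ contain different components of $\chi$ and vanish in the vacuum. The mass matrix is therefore diagonal, with $(\ell_1,\ell_2,\ell_3)=(\ell_\tau,\ell_\mu,\ell_e)$ and
\begin{equation}
m_e:m_\mu:m_\tau\simeq|y_e|\varepsilon^9:|y_\mu|\varepsilon^3:|y_\tau|\varepsilon .
\end{equation}
Powers of a flavon aligned along an axis were used for this purpose in $A_4$ models \cite{Lin}. Here the exponents are the $S$ charges of the triplet. For $\varepsilon=1/3$, the observed ratios $m_\mu/m_\tau=0.059$ and $m_e/m_\tau=2.9\times10^{-4}$ require $|y_\mu/y_\tau|\simeq0.5$ and $|y_e/y_\tau|\simeq1.9$. This gives
\begin{equation}
\varepsilon^{13}\simeq6\times10^{-7}.
\end{equation}

The product $S'$ of $S$ with the generator of the auxiliary $Z_{13}$ leaves $\langle\chi\rangle$ invariant. Under $S'$ the doublets $\ell_\tau,\ell_\mu,\ell_e$ have the distinct charges $1,3,9$, and $\tau^c,\mu^c,e^c$ have the opposite ones.

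\subsection{Neutrinos}

The LO superpotential is
\begin{equation}
w_\nu=\frac{y_1}{\Lambda}\nu_1^c\sum_i\ell_i\phi_ih_u+\frac{y_2}{\Lambda}\nu_2^c\sum_i\ell_i\psi_ih_u+\Big(M_N+\frac{y_N}{\Lambda^{12}}\sum_i\chi_i^{13}\Big)\nu_1^c\nu_2^c .
\end{equation}
The right-handed neutrinos form a Dirac pair of mass $M_R=M_N+y_Nv_\chi^{13}/\Lambda^{12}\sim M$. Such a pair is a familiar form of the minimal see-saw \cite{Gavela}, and Ref.~\cite{RSY} studied it with approximately aligned Yukawa vectors. In our case the two vectors differ, apart from a common factor, by exact roots of unity. The see-saw formula gives
\begin{equation}\label{seesaw}
(m_\nu)_{ij}=-\frac{c\,y_1y_2v_u^2}{\Lambda^2M_R}\,v_iv_j\,(\zeta^{n_i}+\zeta^{n_j}),
\end{equation}
where $v_u=\langle h_u\rangle$. By Eq.~(\ref{size}) this is of order $v_u^2/\Lambda$, so $\Lambda\sim10^{15}$ GeV and $M\sim10^9$ GeV. Now
\begin{equation}
\zeta^{n_i}+\zeta^{n_j}=2\,e^{i\pi n_i/14}\,e^{i\pi n_j/14}\cos\frac{\pi(n_i-n_j)}{14},
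\end{equation}
so all the phases in Eq.~(\ref{seesaw}) factorize and can be absorbed into the lepton fields. What remains is
\begin{equation}\label{gram}
(m_\nu)_{\alpha\beta}=d_\alpha d_\beta\cos\frac{\pi(n_\alpha-n_\beta)}{14},\qquad d_\alpha>0 .
\end{equation}
For the vacuum (\ref{n}), in the order $(e,\mu,\tau)$,
\begin{equation}\label{main}
m_\nu=\begin{pmatrix}d_e^2&d_ed_\mu\cos2\vartheta&d_ed_\tau\cos\vartheta\\ d_ed_\mu\cos2\vartheta&d_\mu^2&d_\mu d_\tau\cos\vartheta\\ d_ed_\tau\cos\vartheta&d_\mu d_\tau\cos\vartheta&d_\tau^2\end{pmatrix},\qquad\vartheta=\frac{3\pi}{14}.
\end{equation}
Up to rephasing, this form is equivalent to three complex relations, that is six real ones:
\begin{equation}\label{six}
\frac{m_{\mu\tau}^2}{m_{\mu\mu}m_{\tau\tau}}=\cos^2\vartheta,\qquad
\frac{m_{e\tau}^2}{m_{ee}m_{\tau\tau}}=\cos^2\vartheta,\qquad
\frac{m_{e\mu}m_{\tau\tau}}{m_{e\tau}m_{\mu\tau}}=\frac{\cos2\vartheta}{\cos^2\vartheta}.
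\end{equation}
Each of them is invariant under Eq.~(\ref{rescale}).

To translate them into observables, note that Eq.~(\ref{gram}) is the Gram matrix of three real vectors in a plane, with lengths $d_\alpha$ and polar angles $\pi n_\alpha/14$. It is real, positive semi-definite and of rank at most two. Hence one neutrino is massless, the other two have equal CP parity, and $\delta=0$ or $\pi$. For normal ordering the vectors
\begin{equation}
u_\alpha=(\sqrt{m_3}\,U_{\alpha3},\ \sqrt{m_2}\,U_{\alpha2})
\end{equation}
have the same Gram matrix, so the lines they span enclose the same angles. We write their slopes as $t_\alpha=\tan a_\alpha$ and set $r=m_2/m_3$. In the standard parametrization, with $\cos\delta=\pm1$,
\begin{equation}\label{slopes}
t_e=C\cos\delta,\qquad t_\mu=A\cot\theta_{23}-B\cos\delta,\qquad t_\tau=-A\tan\theta_{23}-B\cos\delta,
\end{equation}
where $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and
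\begin{equation}
A=\sqrt r\,\frac{c_{12}}{c_{13}},\qquad B=\sqrt r\,\frac{s_{12}s_{13}}{c_{13}},\qquad C=\sqrt r\,\frac{s_{12}c_{13}}{s_{13}} .
\end{equation}
We shall see in section 6 that, for mixing angles and splittings in the measured ranges, Eq.~(\ref{main}) requires normal ordering, $\delta=\pi$, and the two sum rules
\begin{equation}\label{sumrule}
\arctan t_\mu-\arctan t_\tau=\arctan t_\tau-\arctan t_e=\frac{3\pi}{14}.
\end{equation}

\section{Vacuum alignment}

We use driving fields \cite{AF}. They carry $R$ charge 2, so the superpotential is linear in them and their F-terms are equations for the flavons. The idea of fixing flavon phases to roots of unity by such equations is due to Ref.~\cite{AKLS}. By Eq.~(\ref{CG}) and Appendix A, the complete LO driving superpotential is
\begin{align}
w_v={}&M_\chi\sum_i\chi^0_i\chi_i+\frac{(\chi^0\chi^{14})}{\Lambda^{12}}\nonumber\\
&+\sum_i\big[\xi^0_i(f_1\phi_i\xi_i-g_1\psi_i^2)+\eta^0_i(f_2\phi_i\eta_i-g_2\xi_i^2)\big]\nonumber\\
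&+\sum_i\big[\sigma^0_i(f_3\psi_i\sigma_i-g_3\eta_i^2)+\phi^0_i(f_4\sigma_i^2-g_4\phi_i^2)\big]\nonumber\\
&+M_\psi\sum_i\psi^0_i\psi_i+\frac{(\psi^0\psi\chi^{13})}{\Lambda^{12}}-\frac1\Lambda\sum_i\psi^0_{i+1}(h_1\phi_i^3+h_2\phi_i\sigma_i^2).\label{wv}
\end{align}
The two terms of high order stand for the sums of all their contractions,
\begin{align}
(\chi^0\chi^{14})&=\sum_{i,j}p_j\,\chi^0_{i+j-1}\chi_{i+j-1}\chi_i^{13}+\dots,\nonumber\\
(\psi^0\psi\chi^{13})&=\sum_{i,j}q_j\,\psi^0_{i+j-1}\psi_{i+j-1}\chi_i^{13}+\dots
\end{align}
The omitted monomials are at least quadratic in $(\chi_2,\chi_3)$ in the first line and at least linear in the second. We solve the F-term equations in three steps.

First consider $\chi^0$. On the axis $\chi=(v_\chi,0,0)$ the F-terms of $\chi^0_2$ and $\chi^0_3$ vanish identically, and that of $\chi^0_1$ is solved by
\begin{equation}
v_\chi^{13}=-M_\chi\Lambda^{12}/p_1 .
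\end{equation}
Thus $v_\chi/\Lambda\sim\varepsilon$. The thirteenth root explains why $\varepsilon$ is sizable although $M\ll\Lambda$.

Next, the F-terms of $\xi^0$, $\eta^0$, $\sigma^0$ and $\phi^0$ give the same four equations for each value of $i$. With $k_a=g_a/f_a$ they read
\begin{equation}\label{binom}
\phi_i\xi_i=k_1\psi_i^2,\qquad\phi_i\eta_i=k_2\xi_i^2,\qquad\psi_i\sigma_i=k_3\eta_i^2,\qquad\sigma_i^2=k_4\phi_i^2 .
\end{equation}
We look for solutions with $\phi_i\psi_i\neq0$ and put $z_i=\psi_i/\phi_i$. The first three equations give in turn
\begin{equation}
\xi_i=k_1z_i^2\phi_i,\qquad\eta_i=k_1^2k_2z_i^4\phi_i,\qquad\sigma_i=k_1^4k_2^2k_3z_i^7\phi_i ,
\end{equation}
and the last one becomes
\begin{equation}
z_i^{14}=\frac{k_4}{k_1^8k_2^4k_3^2}\equiv c^{14}.
\end{equation}
The generator $T$ makes the right-hand side independent of $i$. Therefore $z_i=c\,\zeta^{n_i}$ with arbitrary integers $n_i$, and the ratios $z_i/z_j$ do not depend on any coupling.

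Finally, the F-terms of $\psi^0$ determine $\phi$. They take the form
\begin{equation}\label{phieq}
\lambda_{i+1}\phi_{i+1}=\phi_i^3,\qquad\lambda_j=\frac{\Lambda z_j}{h_1+k_4h_2}\Big(M_\psi-\frac{q_j}{p_1}M_\chi\Big).
\end{equation}
There are 26 non-zero solutions,
\begin{equation}
v_1^{26}=\lambda_1\lambda_2^9\lambda_3^3,\qquad v_2=v_1^3/\lambda_2,\qquad v_3=v_2^3/\lambda_3 .
\end{equation}
Since $\lambda_j\sim M\Lambda$, we have $v_i^2\sim\varepsilon^{13}\Lambda^2$. This establishes Eqs.~(\ref{vev}) and (\ref{size}). The three $q_j$ are independent couplings, so any ratios $v_1:v_2:v_3$ can be obtained, and the $d_\alpha$ are free parameters.

All 18 flavon components are now fixed. Appendix B shows that the Jacobian of the 18 equations is non-singular, so these vacua are isolated and the driving fields vanish in them. They are degenerate with one another and with further solutions, such as the origin. As usual in this approach, we assume that the desired one is realized.

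\section{Subleading corrections}

For a given set of matter or driving fields, $Z_{13}$ fixes the number of $\chi$ factors in a superpotential term modulo 13. All the $Z_{28}$ charges of $\Phi_\nu$ are odd, so the number of $\Phi_\nu$ factors is fixed modulo 2. The superpotential is thus an expansion in
\begin{equation}
\frac{\chi^{13}}{\Lambda^{13}}\sim\frac{\Phi_\nu^2}{\Lambda^2}\sim\frac M\Lambda=\varepsilon^{13}.
\end{equation}
Appendix A checks that sections 3 and 4 contain all the leading terms. Appendix B shows that every flavon component is shifted by at most ${\cal O}(\varepsilon^{13})$ relative to the size of its multiplet. The K\"ahler potential is not constrained in this way. It contains $\ell^\dagger\ell\chi^\dagger\chi/\Lambda^2$, a ten percent effect, and we treat its dependence on $\chi$ without any expansion.

\subsection{Corrections to the kinetic terms}

Let $K_\ell$ and $K_c$ be the K\"ahler metrics of the doublets and of the charged singlets. They are arbitrary smooth, positive and covariant functions of $\chi/\Lambda$, $\Phi_\nu/\Lambda$ and their conjugates. At $\Phi_\nu=0$ and $\chi=(v_\chi,0,0)$ they commute with $S'$. The eigenvalues of $S'$ are distinct, so both metrics are exactly diagonal there. The element of order two in $Z_{28}$ reverses the sign of $\Phi_\nu$ and acts trivially on $\chi$ and on the charged leptons, so there is no term linear in $\Phi_\nu$. Including the shift of $\langle\chi\rangle$, we conclude that
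\begin{equation}\label{K}
K_\ell={\rm diagonal}+{\cal O}(\varepsilon^{13}),\qquad K_c={\rm diagonal}+{\cal O}(\varepsilon^{13}),
\end{equation}
with unrestricted diagonal entries of order one.

The same holds for the running. To all orders in perturbation theory, superpotential couplings are renormalized only through the K\"ahler metrics \cite{GSR}. The gauge and charged lepton Yukawa interactions respect $S'$, so they preserve Eq.~(\ref{K}) for any $\tan\beta$. The doublets and the charged singlets feel the breaking of $S'$ only through operators suppressed by $\Lambda$. These contribute at order $\langle\Phi_\nu\rangle^2/\Lambda^2$, times loop factors and logarithms.

\subsection{Corrections to the charged lepton mass matrix}

Each row of the Yukawa matrix belongs to one singlet and is corrected at relative order $\varepsilon^{13}$, both by higher operators and by the VEV shifts. Hence
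\begin{equation}\label{Y}
Y=Y_0(1+E),\qquad Y_0\ {\rm diagonal},\qquad E={\cal O}(\varepsilon^{13}).
\end{equation}
By Eq.~(\ref{K}), the doublets are normalized by a matrix $D\,[1+{\cal O}(\varepsilon^{13})]$ with $D$ positive and diagonal. We normalize the singlets by a triangular matrix, ordered so that each row of $Y$ is mixed only with rows of lighter leptons. Both operations preserve the form (\ref{Y}). Let $\hat y_\alpha$ be the moduli of the resulting entries of $Y_0$. For $\alpha\ne\beta$,
\begin{equation}
(Y^\dagger Y)_{\alpha\beta}={\cal O}(\varepsilon^{13})\max(\hat y_\alpha^2,\hat y_\beta^2)+{\cal O}(\varepsilon^{26})\,\hat y_\tau^2 .
\end{equation}
The masses are hierarchical and $\hat y_\tau^2/\hat y_\mu^2\sim\varepsilon^{-4}$, so all left-handed rotation angles are ${\cal O}(\varepsilon^{13})$.

\subsection{Corrections to the neutrino mass matrix}

The Dirac couplings and $M_R$ change at relative order $\varepsilon^{13}$. There are also two new structures. The terms $\nu_1^c\nu_1^c$ and $\nu_2^c\nu_2^c$ have coefficients of at most $\varepsilon^{26}\Lambda=\varepsilon^{13}M$. The Weinberg operator starts with $\ell h_u\ell h_u\phi\psi/\Lambda^3$ and contributes $\varepsilon^{13}v_u^2/\Lambda$. The metric of the right-handed neutrinos cancels in the see-saw formula. K\"ahler terms such as $\nu^{c\dagger}\ell h_u\Phi_\nu/\Lambda^2$ are removed by a shift of $\nu^c$, which again gives corrections of relative order $\varepsilon^{13}$.

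Collecting these results, the neutrino mass matrix for canonical fields, in the charged lepton mass basis, is
\begin{equation}\label{final}
m_\nu=D\,m_\nu^{\rm LO}D+{\cal O}(\varepsilon^{13})\,\frac{v_u^2}{\Lambda}.
\end{equation}
The matrix $D$ only redefines the $d_\alpha$. This is our main result: \emph{for the most general superpotential and K\"ahler potential with the scales specified in section 3, the six relations (\ref{six}) hold up to ${\cal O}(\varepsilon^{13})$ at every scale above that of supersymmetry breaking.}

Below that scale, the one-loop running in the standard model again has the form (\ref{rescale}) \cite{EL}. Equation (\ref{final}) does not include effects of the soft terms, in particular finite slepton threshold corrections \cite{CP}. These thresholds are loop suppressed and depend on the mechanism of supersymmetry breaking, which we do not specify.

\subsection{The maximal number of relations}

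Consider any supersymmetric flavor model with three Majorana neutrinos. Assume, as observed, that the charged lepton masses are distinct, that the neutrino masses are distinct, and that all $U_{\alpha3}$ are non-zero.

Let $H$ be the flavon dependent matrix $Y^\dagger Y$, with the singlet indices contracted with the inverse of their metric. Under every symmetry of the model $H$ transforms like $K_\ell$. Consequently
\begin{equation}
K_\ell'=(1+\kappa_0)K_\ell+\kappa_1H+\kappa_2HK_\ell^{-1}H
\end{equation}
is an allowed metric for all small real $\kappa_a$. In the canonical mass basis it equals ${\rm diag}(1+\kappa_0+\kappa_1\hat y_\alpha^2+\kappa_2\hat y_\alpha^4)$. The Vandermonde determinant of the $\hat y_\alpha^2$ does not vanish, so every transformation (\ref{rescale}) near the identity is generated.

Write $D=1+X$ with $X$ real, diagonal and infinitesimal. The moduli $|m_{\alpha\beta}|$, which are functions of the nine physical parameters, change by $(X_\alpha+X_\beta)|m_{\alpha\beta}|$. Suppose that none of them changes. Then $Xm_\nu+m_\nu X=0$, so $X$ commutes with $m_\nu^\dagger m_\nu$. The spectrum is non-degenerate, so the third column of $U$ is an eigenvector of $X$. This column has no zero entry, so $X$ is proportional to the identity, and then $X=0$.

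The K\"ahler potential therefore always moves the nine parameters in three independent directions. \emph{At most six independent relations among them can hold for a general K\"ahler potential.} The argument uses only operators built from the charged lepton flavons, and Eq.~(\ref{six}) attains the bound.

\section{Phenomenological implications}

Equation (\ref{gram}) depends on two differences of the $n_\alpha$, which gives $14^2$ possibilities. In all of them the angles between the three lines are multiples of $\pi/14=12.86^\circ$. We first determine which are compatible with the $3\sigma$ ranges of Ref.~\cite{NuFit}.

For inverted ordering the vectors are $(\sqrt{m_1}U_{\alpha1},\sqrt{m_2}U_{\alpha2})$. The angle between the $\mu$ and $\tau$ lines obeys
\begin{equation}
\sin\Theta_{\mu\tau}=\frac{\sqrt{m_1m_2}\,s_{13}}{\sqrt{m_{\mu\mu}m_{\tau\tau}}}
=\frac{\gamma\,s_{13}}{\sqrt{s_{13}^2+s_{23}^2c_{23}^2c_{13}^4}},\qquad\sqrt{\frac{m_1}{m_2}}\le\gamma\le\sqrt{\frac{m_2}{m_1}},
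\end{equation}
because $m_{\alpha\alpha}/(1-U_{\alpha3}^2)$ lies between $m_1$ and $m_2$. With $m_1/m_2>0.984$, $s_{13}^2\in[0.02086,0.02405]$ and $s_{23}^2\in[0.443,0.587]$, we find $0.28<\sin\Theta_{\mu\tau}<0.31$. This falls between $\sin(\pi/14)=0.22$ and $\sin(2\pi/14)=0.43$, so inverted ordering is excluded for every choice of the $n_\alpha$.

For normal ordering the ranges are $s_{12}^2\in[0.2875,0.3212]$, $s_{13}^2\in[0.02069,0.02400]$, $s_{23}^2\in[0.441,0.581]$ and $r\in[0.1680,0.1762]$. They imply $A\in[0.341,0.359]$, $B\in[0.031,0.038]$ and $C\in[1.40,1.64]$. Equation (\ref{slopes}) then gives
\begin{equation}
\begin{array}{llll}
\delta=\pi:&a_e\in[-59^\circ,-54^\circ],&a_\tau\in[-22^\circ,-14^\circ],&a_\mu\in[17^\circ,24^\circ],\\[1mm]
\delta=0:&a_\tau\in[-25^\circ,-18^\circ],&a_\mu\in[14^\circ,21^\circ],&a_e\in[54^\circ,59^\circ].
\end{array}
\end{equation}
In each row, neighboring angles differ by between $31^\circ$ and $46^\circ$. The only multiple of $\pi/14$ in this interval is $3\pi/14=38.57^\circ$. Up to an overall rotation or reflection of the plane, only two patterns remain. The first is Eq.~(\ref{main}), with $\delta=\pi$ and the sum rules (\ref{sumrule}). The second is its $\mu$--$\tau$ image, with $\delta=0$. This value is disfavored: it lies inside the $3\sigma$ range of Ref.~\cite{NuFit} but outside that of Ref.~\cite{Bari}.

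The sum rules are solved by
\begin{equation}
t_e=-\tan(\vartheta+x),\qquad t_\mu=\tan(\vartheta-x),\qquad t_\tau=-\tan x ,
\end{equation}
with a free angle $x$. Orthonormality of the last two columns of $U$ means that $\sum_\alpha U_{\alpha3}^2t_\alpha^{\,p}$ equals $1,0,r$ for $p=0,1,2$. Solving this linear system, we obtain
\begin{equation}\label{closed}
s_{13}^2=\frac{r+t_\mu t_\tau}{(t_e-t_\mu)(t_e-t_\tau)},\qquad
s_{23}^2c_{13}^2=\frac{r+t_et_\tau}{(t_\mu-t_e)(t_\mu-t_\tau)},\qquad
s_{12}^2c_{13}^2=\frac{t_e^2s_{13}^2}{r}.
\end{equation}
The three parameters $d_\alpha$ have been traded for $m_3$, $r$ and $x$. The splittings in Eq.~(\ref{data}) give $m_3=50.14$ meV and $r=0.17216\pm0.00096$. The central value of $s_{13}^2$ is reproduced by $x=17.95^\circ$, for which $(t_e,t_\mu,t_\tau)=(-1.51206,\,0.37630,\,-0.32396)$. Expanding Eq.~(\ref{closed}) around this point,
\begin{align}
\sin^2\theta_{12}&\simeq0.3043+5.0\,(r-0.17216)-1.3\,(s_{13}^2-0.0224),\nonumber\\
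\sin^2\theta_{23}&\simeq0.512+8.8\,(r-0.17216)-17\,(s_{13}^2-0.0224).\label{lin}
\end{align}
Propagating the errors of the inputs, taken as uncorrelated, we find
\begin{equation}\label{pred}
\sin^2\theta_{12}=0.304\pm0.005,\qquad\sin^2\theta_{23}=0.512\pm0.013,\qquad\delta=\pi .
\end{equation}
All three central values lie in the $1\sigma$ intervals of Eq.~(\ref{data}). In the second variant of Ref.~\cite{NuFit}, the $1\sigma$ interval of $\sin^2\theta_{23}$ ends at $0.505$, which is within the error quoted above. In the fit of Ref.~\cite{Bari}, both angles lie within $1\sigma$ and $\delta=\pi$ lies within $2\sigma$.

The absolute masses are fixed as well. The two contributions to neutrinoless double beta decay add, and
\begin{equation}
m_1=0,\qquad\sum_im_i=58.8\ {\rm meV},\qquad|m_{ee}|=3.7\ {\rm meV},\qquad m_\beta=8.9\ {\rm meV},
\end{equation}
where $m_\beta$ is the effective mass in beta decay. This point corresponds to $(d_e^2,d_\mu^2,d_\tau^2)=(3.69,\,28.66,\,26.43)$ meV. For canonical kinetic terms, Eq.~(\ref{phieq}) then requires $|\lambda_1|:|\lambda_2|:|\lambda_3|\simeq0.05:1:3$, so one combination of couplings has to be moderately small.

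We chose the order of $Z_{28}$ and the vacuum (\ref{n}) with the data in view, so the decisive tests are still to come. The first line of Eq.~(\ref{lin}) connects quantities measured by reactor experiments, and JUNO will test it with growing precision. The model would also be excluded by CP violation in oscillations, or by an atmospheric angle that violates the second line. By Eq.~(\ref{final}), a discrepancy could not be attributed to higher operators, kinetic terms or running.

\section{Conclusions and discussions}

We have built a $T_{13}\times Z_{13}\times Z_{28}$ model whose neutrino mass matrix is the Gram matrix of three coplanar vectors separated by angles of $3\pi/14$. The F-terms fix the angles for generic complex couplings, and the three lengths are the only free parameters. The K\"ahler terms of the charged lepton flavon and the RG running change nothing but these lengths. The model thus has six protected relations, the largest possible number, and they agree with present data. A single ratio $M/\Lambda=\varepsilon^{13}$ sets both the charged lepton hierarchy and the residual corrections of order $10^{-6}$.

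The price, relative to Ref.~\cite{Ding}, is a larger auxiliary group and six flavon triplets instead of four. We have not explained why one of the degenerate vacua is selected, and the effects of soft terms require a model of supersymmetry breaking. Quarks and the baryon asymmetry are also left open. The counting of section 5.4 suggests that an extension to quarks should likewise aim at the combinations of Yukawa couplings that are invariant under a rescaling of the fields.

\section*{Appendix A: The allowed operators}

The $Z_{28}$ charges of the fifteen bilinears in $\Phi_\nu$ are
\begin{center}
\begin{tabular}{c|ccccc}
&$\phi$&$\psi$&$\xi$&$\eta$&$\sigma$\\\hline
$\phi$&2&4&6&10&16\\
$\psi$&&6&8&12&18\\
$\xi$&&&10&14&20\\
$\eta$&&&&18&24\\
$\sigma$&&&&&2
\end{tabular}
\end{center}
None is neutral, and each of the charges $2,6,10,18$ occurs exactly twice. A trilinear of charge 3 mod 28 must have total charge 3 or 31, which leaves only $\phi^3$ and $\phi\sigma^2$.

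By $U(1)_R$, a superpotential term contains either one driving field or two matter fields. We drop additional factors of $h_uh_d$, which are negligible. The flavon part of a term is $\chi^{a+13j}\Phi_\nu^{b+2k}$ with $j,k\ge0$, where $0\le a\le12$ and $b\in\{0,1\}$ are fixed by the other fields. Its size is proportional to $\varepsilon^{13N}$ with $N=j+k$. The three mass terms have $j=k=0$ but count as $N=1$, because their coefficients are of order $\varepsilon^{13}\Lambda$. The cases are as follows.

\begin{itemize}
\item $\chi^0$ has $(a,b)=(1,0)$. At $N=1$ there are the mass term and $\chi^0\chi^{14}$. The operator $\chi^0\chi\Phi_\nu^2$ is absent because no bilinear is neutral.
\item $\psi^0$ has $(a,b)=(0,1)$. At $N=1$ there are the mass term, $\psi^0\psi\chi^{13}$, $\psi^0\phi^3$ and $\psi^0\phi\sigma^2$.
\item $\xi^0,\eta^0,\sigma^0,\phi^0$ have $(a,b)=(0,0)$, and their $Z_{28}$ charges require $k\ge1$. At $N=1$ each couples to the two bilinears shown in Eq.~(\ref{wv}).
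\item $\tau^c\ell h_d$, $\mu^c\ell h_d$ and $e^c\ell h_d$ have $a=1,3,9$ and $b=0$. The terms with $N=0$ form $w_\ell$.
\item $\nu^c_1\ell h_u$ and $\nu_2^c\ell h_u$ have $(a,b)=(0,1)$. At $N=0$, $Z_{28}$ selects $\phi$ and $\psi$ respectively.
\item $\nu^c\nu^c$ has $(a,b)=(0,0)$. The case $(j,k)=(0,1)$ is absent because $\mathbf{\bar3_1}\otimes\mathbf{\bar3_1}$ has no singlet. For $k=0$ only $\nu_1^c\nu_2^c$ is neutral under $Z_{28}$, which gives the $N=1$ terms of $w_\nu$. The diagonal entries have $N\ge2$.
\item $\ell h_u\ell h_u$ has $(a,b)=(0,0)$ and $Z_{28}$ charge $-4$, so $k\ge1$. The first term contains $\phi\psi$.
\end{itemize}
In each case, all the remaining terms are smaller than those listed by a positive integer power of $\varepsilon^{13}$.

\section*{Appendix B: Vacuum alignment to all orders}

Set $\chi=\varepsilon\Lambda\hat\chi$ and $\Phi_\nu=\varepsilon^{13/2}\Lambda\hat\Phi_\nu$, and collect the 18 rescaled components in a vector $\varphi$. We divide each of the 18 driving F-terms by its leading scale. According to Appendix A, the full equations then have the form
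\begin{equation}\label{series}
F_0(\varphi)+\sum_{n\ge1}\varepsilon^{13n}F_n(\varphi)=0,
\end{equation}
where the $F_n$ are polynomials and $F_0$ comes from Eq.~(\ref{wv}). Let $\varphi_0$ be one of the solutions of section 4, and let $J=\partial F_0/\partial\varphi$ at $\varphi_0$.

All components of $\Phi_\nu$ are non-zero at $\varphi_0$. We may therefore use as local coordinates, in this order, the $\hat\chi_i$, the logarithms of $(\psi_i,\xi_i,\eta_i,\sigma_i)/\phi_i$, and $\ln\hat\phi_i$. The $\chi^0$ equations involve only the first group. Equations (\ref{binom}), divided by $\phi_i^2$, involve only the second. Hence $J$ is block triangular. Up to non-zero factors multiplying the rows, its diagonal blocks are
\begin{equation}
\begin{pmatrix}13p_1&0&0\\0&p_2-p_1&0\\0&0&p_3-p_1\end{pmatrix},\qquad
\begin{pmatrix}-2&1&0&0\\0&-2&1&0\\1&0&-2&1\\0&0&0&2\end{pmatrix},\qquad
\begin{pmatrix}-3&1&0\\0&-3&1\\1&0&-3\end{pmatrix},
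\end{equation}
where the middle block occurs once for each $i$. The first is invertible if $p_1\ne0,p_2,p_3$. The other two have determinants $-14$ and $-26$. Thus $J$ is invertible for generic couplings.

Now insert $\varphi=\varphi_0+\sum_{n\ge1}\varepsilon^{13n}\varphi_n$ into Eq.~(\ref{series}). At order $n$ we obtain $J\varphi_n=R_n$, where $R_n$ depends only on $\varphi_0,\dots,\varphi_{n-1}$. This has a unique solution for every $n$, starting with
\begin{equation}
\varphi_1=-J^{-1}F_1(\varphi_0).
\end{equation}
The vacuum therefore exists to all orders, and its relative shift is ${\cal O}(\varepsilon^{13})$. For vanishing matter fields, the F-terms of the flavons are homogeneous linear equations for the driving fields. Their matrix is the transpose of the full Jacobian, which is invertible, so the driving fields vanish.

\end{document}
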